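# Time-dependent transport through interacting mesoscopic regions without proportionate coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a driven, interacting mesoscopic region between two noninteracting leads. Jauho, Wingreen and Meir expressed its time-averaged current through the retarded Green function alone, provided that the two line-width functions are proportional. We remove this restriction. For arbitrary couplings, interactions and driving, the transferred charge is an absolutely convergent Landauer series of squared retarded amplitudes times Fermi factors. The one-particle retarded Green function by itself confines the current to an explicit interval, and we prove that no smaller interval is possible if the interaction is unspecified. For wide-band leads, proportionate coupling is then necessary as well as sufficient for an interaction-independent formula, and the pumped current obeys a sharp bound set by the line widths. If the two-body interaction is specified, the time-resolved wide-band current is in general an explicit functional of the retarded Green function, for any coupling matrices.

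## I. Introduction

In the Landauer formula the leads enter through known occupation factors, and the conductor through a retarded amplitude. Interactions upset this division, because the conductor develops a nonequilibrium distribution of its own. The exact time-dependent current of Jauho, Wingreen and Meir (JWM) [1], like its stationary predecessor [2], therefore contains the lesser function $G^<$ as well as the retarded function $G^r$.

JWM eliminated $G^<$ from the time-averaged current under the condition $\Gamma^L=\lambda\Gamma^R$ on the line widths. This condition fails for dots in series, for generic multilevel dots and interferometers, and even for a single level between leads with different band shapes.

The general JWM expression has since been proved rigorously at finite times [3], and Floquet scattering theory handles any geometry without interactions [4]. For interacting electrons in linear response there are Landauer-type formulae that contain vertex corrections [5], concern particular geometries [6], or neglect multiparticle processes [7]; see Ref. [8] for a review. At finite bias one often uses the ansatz of Ng [9], which carries no error estimate.

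The closest precursor of our work is due to Ness, Dash and Godby [10]. They wrote the steady current exactly as an elastic term plus a correction containing an unknown distribution function. We know of no general result that eliminates this function or determines how much it can matter. Here we obtain three results.

1. An exact Landauer series containing only retarded amplitudes, valid for all couplings and interactions.
2. The exact range of currents compatible with a given $G^r$.
3. A closed formula for the time-resolved current in terms of $G^r$, for wide-band leads and known two-body interactions.

Several ingredients are borrowed. Expansions in incoming fields with retarded coefficients go back to Refs. [11,12], and related diagrammatic cutting rules are given in Ref. [13]. Fictitious reservoirs are due to Büttiker [14], and auxiliary orbitals have been used to represent interacting Green functions [15]. The optimization in Section IV is that of quantum hypothesis testing [16]. Section V uses the first-moment sum rule, which is known to hold out of equilibrium [17].

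Section II defines the model, and Section III derives the series. Section IV gives the bounds and their optimality, and Section V the closed formula. The longer proofs are in Appendices A–D.

## II. The model and its range of validity

We set $\hbar=e=1$ and take $H=H_c+H_T+H_{\rm cen}$, with

$$H_c=\sum_{\alpha=L,R}\sum_{k\in\alpha}[\epsilon_k+\Delta_\alpha(t)]c_k^\dagger c_k,\qquad H_T=\sum_k\sum_{n=1}^M[V_{kn}(t)c_k^\dagger d_n+{\rm h.c.}].\tag{1}$$

The $d_n$ are the *contact orbitals*. We require only that $H_{\rm cen}(t)$ conserve the central electron number $N$. It may involve further orbitals, neutral degrees of freedom such as phonons, and instantaneous pulses. As in Ref. [1], screening in the leads is taken to be included in the parameters.

At $t=0$ the three parts are uncorrelated. The leads have Fermi occupations $f_k=f_\alpha(\epsilon_k)$ at any temperatures, including zero. The central state $\sum_aP_a|a\rangle\langle a|$ commutes with $N$. Operators without a time argument refer to $t=0$. For continuous spectra, sums over $k$ mean integrals and matrices mean kernels.

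Either $\sum_k|V_{kn}(t)|^2$ is bounded, or we take the wide-band limit (WBL). There the matrices $\Gamma^\alpha_{mn}=2\pi\sum_{k\in\alpha}V^*_{km}V_{kn}\delta(\epsilon-\epsilon_k)$ are constant, and with $\Gamma=\Gamma^L+\Gamma^R$,

$$i\dot d=[d,H_{\rm cen}]-\tfrac i2\Gamma d+\xi(t).\tag{2}$$

The incoming field obeys $\{\xi(t),\xi^\dagger(t')\}=\Gamma\delta(t-t')$. Central operators at time $t$ depend only on its earlier values.

Let $J_\alpha(t)$ be the current out of lead $\alpha$, and $Q_\alpha=\int_0^\tau J_\alpha\,dt$. Then $Q_L+Q_R=\Delta N$, the change of $\langle N\rangle$. The dc current is $\bar J=\lim_{\tau\to\infty}Q_L/\tau$. We do not assume that a steady state is reached: statements about $\bar J$ apply to every limit point.

## III. Landauer formula for arbitrary coupling

### A. The transferred charge

Put $\phi_k(t)=\exp[-i\int_0^t(\epsilon_k+\Delta_\alpha)]$ and $v_{kn}=\phi_k^*V_{kn}$. The lead equation of motion integrates to

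$$c_k(\tau)=\phi_k(\tau)(c_k-iD_k),\qquad D_k=\sum_n\int_0^\tau dt\,v_{kn}(t)d_n(t).\tag{3}$$

For any fermion-odd operator $X$, the initial state satisfies

$$\langle c_k^\dagger X\rangle=f_k\langle\{c_k^\dagger,X\}\rangle,\qquad \langle Xc_k^\dagger\rangle=(1-f_k)\langle\{c_k^\dagger,X\}\rangle.\tag{4}$$

The occupation of mode $k$ thus changes by $\langle D_k^\dagger D_k\rangle+2f_k\,{\rm Im}\langle\{c_k^\dagger,D_k\}\rangle$. Since $c_k(\tau)$ remains canonical, $2\,{\rm Im}\langle\{c_k^\dagger,D_k\}\rangle=-\langle\{D_k,D_k^\dagger\}\rangle$. Hence

$$Q_\alpha=\sum_{k\in\alpha}\big[f_k\langle D_kD_k^\dagger\rangle-(1-f_k)\langle D_k^\dagger D_k\rangle\big].\tag{5}$$

This is the time integral of the general JWM expression.

Two matrices in the lead indices are fixed by $G^r_{mn}(t,t')=-i\theta(t-t')\langle\{d_m(t),d_n^\dagger(t')\}\rangle$. Equation (3) and $\{d_m(t),c_k^\dagger(t)\}=0$ give

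$$\mathsf s_{kk'}\equiv\langle\{D_k,c_{k'}^\dagger\}\rangle=\iint_0^\tau dt\,dt'\,v_k(t)G^r(t,t')v_{k'}^\dagger(t'),$$

$$\mathsf A_{kk'}\equiv\langle\{D_k,D_{k'}^\dagger\}\rangle=i(\mathsf s-\mathsf s^\dagger)_{kk'}.\tag{6}$$

The matrix $\mathsf A$ is positive and has finite trace. In the WBL that trace is $\tau\,{\rm Tr}\,\Gamma$.

### B. The exact series

Let $\partial_kX$ and $\bar\partial_kX$ be the graded commutators of $c_k^\dagger$ and $c_k$, respectively, with $X$. Let $\mathbb E$ average over the initial state of the leads only. Define the central-region operators

$$\mathcal T_{k;\mathbf k\mathbf l}=\mathbb E\big[\bar\partial_{l_q}\cdots\bar\partial_{l_1}\partial_{k_p}\cdots\partial_{k_1}D_k\big].\tag{7}$$

These are fully retarded amplitudes. Indeed, $\partial$ and $\bar\partial$ generate shifts of the lead operators by anticommuting numbers, and such shifts add to $H_T$ sources coupled to $d$ and $d^\dagger$. Thus $\mathcal T$ is the retarded response of $D_k$, of order $p+q$, to these sources.

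Expanding $D_k$ in Wick products (Appendix A) turns Eq. (5) into

$$\boxed{\begin{aligned}Q_\alpha=\sum_{p,q\ge0}\frac1{p!\,q!}\sum_{k\in\alpha}\sum_{\mathbf k,\mathbf l}\sum_{a,b}|\langle b|\mathcal T_{k;\mathbf k\mathbf l}|a\rangle|^2\Big[&P_b\,f_k\prod_{i=1}^p(1-f_{k_i})\prod_{j=1}^qf_{l_j}\\ -&P_a(1-f_k)\prod_{i=1}^pf_{k_i}\prod_{j=1}^q(1-f_{l_j})\Big].\end{aligned}}\tag{8}$$

The indices $\mathbf k,\mathbf l$ run over both leads. The absolute values of all terms sum to at most ${\rm Tr}\,\mathsf A$. The series therefore converges for every $\tau$ and every interaction strength, and $J_\alpha(\tau)=dQ_\alpha/d\tau$.

Each term describes a process in which electrons leave the modes $\mathbf k$ and enter $\mathbf l$ and $k$, while the central region goes from $a$ to $b$. The process and its reverse carry the same squared amplitude, even under driving or in a magnetic field. Like $G^r$, the amplitudes depend on the lead occupations.

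## IV. What the retarded Green function determines

### A. General bounds

Write $D_k=\sum_{k'}\mathsf s_{kk'}c_{k'}+\eta_k$. Then $\langle\{\eta_k,c_{k'}^\dagger\}\rangle=0$, and Eq. (4) shows that $\langle c_{k'}^\dagger\eta_k\rangle$ and $\langle\eta_kc_{k'}^\dagger\rangle$ vanish separately. The inelastic weight $\mathsf B_{kk'}=\langle\{\eta_k,\eta_{k'}^\dagger\}\rangle$ is therefore known from $G^r$:

$$\mathsf B=\mathsf A-\mathsf s\mathsf s^\dagger=1-\mathsf S\mathsf S^\dagger,\qquad \mathsf S=1-i\mathsf s.\tag{9}$$

The matrices $\mathsf X_{kk'}=\langle\eta_{k'}^\dagger\eta_k\rangle$ and $\mathsf B-\mathsf X$ are Gram matrices, hence positive. It follows that $\mathsf X=\mathsf B^{1/2}\mathsf Z\mathsf B^{1/2}$ for some $0\le\mathsf Z\le1$, and Eq. (5) becomes

$$Q_\alpha=\sum_{k\in\alpha}\big[e_k+f_k\mathsf B_{kk}-(\mathsf B^{1/2}\mathsf Z\mathsf B^{1/2})_{kk}\big],\qquad e_k=\sum_{k'}|\mathsf s_{kk'}|^2(f_k-f_{k'}).\tag{10}$$

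Following JWM, we form the combination $(1-x)Q_L-xQ_R=Q_L-x\Delta N$. Let $\mathsf w$ be diagonal, with $w_k=1-x$ on the left and $w_k=-x$ on the right, and define

$$\Lambda_x=\sum_kw_k\big[e_k+(f_k-\tfrac12)\mathsf B_{kk}\big],\qquad \mathsf K_x=\mathsf B^{1/2}\mathsf w\mathsf B^{1/2}.\tag{11}$$

The combination equals $\Lambda_x+{\rm Tr}\,\mathsf K_x(\frac12-\mathsf Z)$. Consequently

$$\boxed{\;|Q_L-x\Delta N-\Lambda_x|\le\tfrac12{\rm Tr}|\mathsf K_x|\quad\text{for every real }x.\;}\tag{12}$$

If $N$ is bounded, $\Delta N$ drops out of the time average. The resulting bounds on $\bar J$ contain only $G^r$ and the lead parameters.

Call $\mathcal I$ the interval of $Q_L$ allowed by all the inequalities (12). Every point of $\mathcal I$ arises from some $\mathsf Z$ with the given $\Delta N$. To see this, note that the pairs $(Q_L,Q_R)$ generated by Eq. (10) form a compact convex set. Each inequality is saturated when $\mathsf Z$ projects on the positive or the negative part of $\mathsf K_x$. The inequalities thus give the supporting lines in a dense set of directions, and these determine the convex set.

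The derivation used only the orthogonality of the two parts of $D_k$. We may therefore replace $e_k$ by all terms of Eq. (8) with $p+q\le n$, and $\mathsf B$ by $\mathsf A$ minus the anticommutator matrix of the retained Wick terms. Then ${\rm Tr}\,\mathsf B\to0$ as $n\to\infty$. Every truncation of the series has an error bar computed from the retained amplitudes, and the error bars shrink to zero.

### B. Special cases

**1. Proportionate coupling.** Here $\sum_kw_kv_{km}^*(t')v_{kn}(t)=0$ for $x=\lambda/(1+\lambda)$. The range of $\mathsf B$ lies in the closed span of the functions $k\mapsto v_{kn}(t)$, so $\mathsf K_x=0$. The interval is a point, $Q_L-x\Delta N=\sum_kw_kf_k\mathsf A_{kk}$, which is the JWM result.

**2. No interactions.** For $M$ noninteracting orbitals, $\eta_k$ is linear in the initial $d_n$. Then $\mathsf B\le1$ has rank at most $M$ and drops out of the time average. What remains is the time-dependent Landauer formula $\bar J=\lim\tau^{-1}\sum_{k\in L}e_k$.

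**3. One level in a steady state.** Let $a=-2\,{\rm Im}\,G^r$, $\beta=a-\Gamma|G^r|^2$ and $\bar f=(\Gamma^Lf_L+\Gamma^Rf_R)/\Gamma$, all functions of energy. The decomposition above reads $-iG^<=\bar f\,\Gamma|G^r|^2+z\beta$ with $0\le z(\epsilon)\le1$. Hence, per spin,

$$\bar J=\int\frac{d\epsilon}{2\pi}\Big[\frac{\Gamma^L\Gamma^R}{\Gamma}(f_L-f_R)a+\Gamma^L\beta(\bar f-z)\Big],\qquad \int d\epsilon\,\Gamma\beta(\bar f-z)=0.\tag{13}$$

The function $z$ is the unknown distribution of Ref. [10], and Ng's ansatz is $z=\bar f$. The extreme currents are obtained by setting $z=1$ on one side of a threshold in $\Gamma^L/\Gamma$ and $z=0$ on the other. The constraint fixes the threshold, with partial filling there if necessary.

**4. An error bar for the JWM formula.** Suppose that $V_{kn}(t)=u(t)V_{kn}$ and $\Delta_L=\Delta_R=\Delta$, as in their derivation, but let $\Gamma^{L,R}(\epsilon)$ be arbitrary. Put

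$$\mathcal D_n(\epsilon)=\int_0^\tau dt\,u(t)e^{i\epsilon t+i\int_0^t\Delta}d_n(t).$$

The averaged spectral function $\bar a_{mn}=\langle\{\mathcal D_m,\mathcal D_n^\dagger\}\rangle/\tau$ and occupation $\bar n_{mn}=\langle\mathcal D_n^\dagger\mathcal D_m\rangle/\tau$ obey $0\le\bar n\le\bar a$. Define

$$\Omega_x=(1-x)\Gamma^L-x\Gamma^R,\qquad \bar\Gamma_x=\tfrac12[(1-x)\Gamma^L+x\Gamma^R].$$

By Eq. (5), $(Q_L-x\Delta N)/\tau$ is the integral over $d\epsilon/2\pi$ of

$$(f_L-f_R){\rm Tr}\,\bar\Gamma_x\bar a+{\rm Tr}\,\Omega_x\big[\tfrac12(f_L+f_R)\bar a-\bar n\big].$$

The square bracket lies between $-\bar a$ and $\bar a$, so

$$\Big|\frac{Q_L-x\Delta N}{\tau}-\int\frac{d\epsilon}{2\pi}(f_L-f_R){\rm Tr}\,\bar\Gamma_x\bar a\Big|\le\int\frac{d\epsilon}{2\pi}{\rm Tr}\,|\Omega_x|\bar a.\tag{14}$$

In the WBL with $u=1$ we have $\int\bar a\,d\epsilon/2\pi=1$. The current pumped at $f_L=f_R$ therefore satisfies

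$$|\bar J|\le\min_x{\rm Tr}\,|\Gamma^L-x\Gamma|\tag{15}$$

for every interaction and every drive of the central region.

### C. Optimality

Not every matrix $\mathsf Z$ is obviously physical. The following three statements show that the bounds nevertheless cannot be improved. In the first two, the given $G^r$ is that of any central region meeting the mild regularity condition of Appendix B.

**(a)** *For any leads and any $\tau$, each point of $\mathcal I$ is approximated arbitrarily well by the charge $Q_L$ of a central region with finitely many orbitals, whose $G^r$ and $\Delta N$ are arbitrarily close to the given ones.* This is proved in Appendix B.

The region in (a) grows with $\tau$. For dc transport we need a fixed region that works indefinitely.

**(b)** *Take the WBL with $\tau$-periodic $\Delta_\alpha$, and let $\mathcal I$ have length $\ell>|\Delta N|$. For each $Q\in\mathcal I$ there is an interacting region with finitely many electron orbitals whose $G^r$ repeats the given one in every window $[j\tau,(j+1)\tau]$ and vanishes between windows. Its dc current obeys*

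$$\Big|\bar J-\frac Q\tau\Big|\le{\rm Tr}\,\Gamma^L\;\frac{|\Delta N|+4\sqrt{\tau\,{\rm Tr}\,\Gamma}}{\ell-|\Delta N|}.\tag{16}$$

*The repetition and the inequality hold up to an arbitrarily small error.* This is proved in Appendix C. When $\Delta N$ is bounded and the dc bounds do not coincide, $\ell$ grows like $\tau$ and the right side is $O(\tau^{-1/2})$.

**(c)** *In the WBL with any static bias, if $\Gamma^L$ is not a multiple of $\Gamma$, there are two regions with finitely many electron orbitals, exactly the same $G^r(t,t')$, and different dc currents. Moreover, the right side of Eq. (15) is the supremum of the attainable pumped currents.* This is proved in Appendix D.

Thus, for wide-band leads, $G^r$ and the lead parameters determine the dc current for all interactions if and only if the coupling is proportionate.

## V. Closed formula for two-body interactions

### A. Wide-band limit

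Statement (c) leaves room for a formula that depends on the interaction. Let the central region consist of the $M$ orbitals $d_n$, some of which may be uncoupled, with continuous $h(t)$ and

$$H_{\rm cen}=\sum h_{mn}(t)d_m^\dagger d_n+\tfrac12\sum U_{mn,m'n'}d_m^\dagger d_n^\dagger d_{n'}d_{m'},\qquad U_{mn,m'n'}=U_{nm,n'm'}.$$

Write $\rho_{mn}=\langle d_n^\dagger d_m\rangle$. In the WBL, Eq. (5) reads

$$Q_\alpha=\sum_{k\in\alpha}f_k\mathsf A_{kk}-\int_0^\tau dt\,{\rm Tr}\,\Gamma^\alpha\rho(t).\tag{17}$$

Its derivative is $J_\alpha=J^{\rm in}_\alpha-{\rm Tr}\,\Gamma^\alpha\rho$, where

$$J_\alpha^{\rm in}(t)=-\int\frac{d\epsilon}{\pi}f_\alpha(\epsilon)\,{\rm Im}\int_0^tdt'\,e^{i\epsilon(t-t')+i\int_{t'}^t\Delta_\alpha}\,{\rm Tr}\,\Gamma^\alpha G^r(t,t').$$

Only $\rho(t)$ remains to be eliminated. Insert Eq. (2) in the definition of $G^r$. For $t>t'$ the field $\xi(t)$ anticommutes with $d^\dagger(t')$ and drops out. Letting $t'\uparrow t$ gives the exact relation

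$$\dot G^r(t)\equiv\partial_tG^r(t,t')\big|_{t'\uparrow t}=-h(t)-\mathcal F[\rho(t)]+\tfrac i2\Gamma,$$

$$\mathcal F[\rho]_{mm'}=\sum_{nn'}(U_{mn,m'n'}-U_{mn,n'm'})\rho_{n'n}.\tag{18}$$

Here $\mathcal F$ is the Hartree–Fock map, evaluated on the exact density matrix. The symmetry of $U$ implies ${\rm Tr}\,Y\mathcal F[\rho]={\rm Tr}\,\rho\,\mathcal F[Y]$.

Let $Y_\alpha$ be a Hermitian solution of the linear equation $\mathcal F[Y_\alpha]=\Gamma^\alpha$. Then ${\rm Tr}\,\Gamma^\alpha\rho={\rm Tr}\,Y_\alpha\mathcal F[\rho]$, and Eq. (18) yields

$$\boxed{\;J_\alpha(t)=J^{\rm in}_\alpha(t)+{\rm Re\,Tr}\,Y_\alpha\big[\dot G^r(t)+h(t)\big].\;}\tag{19}$$

Neither proportionality nor time averaging is needed.

For the charging interaction $E_CN(N-1)/2$ one has $\mathcal F[\rho]=E_C({\rm Tr}\rho-\rho)$. For $M\ge2$ and arbitrary coupling matrices,

$$Y_\alpha=\frac1{E_C}\Big(\frac{{\rm Tr}\,\Gamma^\alpha}{M-1}-\Gamma^\alpha\Big).\tag{20}$$

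The determinant of $\mathcal F$ is a polynomial in the $U$'s, and this example shows that it does not vanish identically. So $Y_\alpha$ exists for all two-body interactions outside a set of measure zero.

For a Hubbard cluster $\mathcal F$ is not invertible, but $Y_\alpha$ can still exist. Let lead $\alpha$ couple with spin-independent width $\gamma_\alpha$ to a site $i$ of energy $\epsilon_i$ and interaction $U$. Then $Y_\alpha$ is $\gamma_\alpha/U$ times the projector on that site. In a steady state, Eq. (18) says that the first moment of the spectral function, taken with a smooth symmetric cutoff, is $h+\mathcal F[\rho]$. Hence

$$J_\alpha=\gamma_\alpha\sum_\sigma\int\frac{d\epsilon}{2\pi}\Big[f_\alpha(\epsilon)-\frac{\epsilon-\epsilon_i}{U}\Big]a_{i\sigma}(\epsilon).\tag{21}$$

The nonequilibrium spectral function of one contact site thus fixes the current through the whole cluster.

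As a check, take one weakly coupled site with occupation $n$ per spin, so that $a/2\pi=(1-n)\delta(\epsilon-\epsilon_i)+n\delta(\epsilon-\epsilon_i-U)$. Equation (21) gives the rate-equation current $2\gamma_\alpha[(1-n)f_\alpha(\epsilon_i)+nf_\alpha(\epsilon_i+U)-n]$.

### B. Series geometry with arbitrary leads

Let the interaction be $\frac12\sum_{m\ne n}U_{mn}n_mn_n$. Suppose the left lead touches only orbitals in a set $\mathcal L$, the right lead only the others, and $U_{mn}\neq0$ on every bond between the two sets. Continuity gives $\bar J=-2\sum{\rm Im}\,\overline{h_{mn}\rho_{nm}}$, summed over these bonds with $m\in\mathcal L$. The bar denotes a time average.

The leads do not contribute to $\dot G^r_{nm}$ on these bonds, whatever their band structure. Therefore $\dot G^r_{nm}=-h_{nm}+U_{mn}\rho_{nm}$, and

$$\bar J=-2\sum_{\rm bonds}\frac{{\rm Im}\,\overline{h_{mn}\dot G^r_{nm}}}{U_{mn}}.\tag{22}$$

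## VI. Conclusions

The Landauer-like formula of JWM has been extended beyond proportionate coupling in three ways. (i) Equation (8) is exact for all couplings, interactions and drives. (ii) Equation (12) is the strongest statement about the current that follows from $G^r$ when the interaction is unspecified. (iii) Equations (19) and (22) give the current in closed form when it is specified.

Some limitations should be noted. Like the JWM formula, these results take nonequilibrium retarded functions as input and do not compute them. We have proved convergence of the series *uniformly* in $\tau$ only for weak interactions; otherwise the sum precedes the time average. Optimality refers to the full class of driven interacting regions, so narrower classes may obey tighter bounds. Finally, Eq. (19) amplifies errors in $G^r$ when the interaction is weak, and there the series is the better tool.

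## Appendix A: Proof of Eq. (8)

### 1. Wick expansion

Take first finitely many lead modes. For one mode, the operators $1,\ c,\ c^\dagger,\ c^\dagger c-f$ are mutually orthogonal under both forms $\langle X^\dagger Y\rangle$ and $\langle YX^\dagger\rangle$. Their squared norms are $1,\ f,\ 1-f,\ f(1-f)$ in the first form. In the second, $f$ and $1-f$ are interchanged.

Expand $D_k$ in products of these operators, with central-region operators as coefficients. Up to sign, $\partial_k$ removes a factor $c_k$ and $\bar\partial_l$ removes a factor $c_l^\dagger$, while $\mathbb E$ annihilates every nonconstant product. The coefficient of the product containing $c_{k_1},\dots,c_{k_p}$ and $c^\dagger_{l_1},\dots,c^\dagger_{l_q}$ is therefore $\pm\mathcal T_{k;\mathbf k\mathbf l}$. Since the initial state factorizes,

$$\langle D_k^\dagger D_k\rangle=\sum_{p,q}\frac1{p!q!}\sum_{\mathbf k,\mathbf l}\langle\mathcal T^\dagger\mathcal T\rangle\prod_if_{k_i}\prod_j(1-f_{l_j}),$$

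$$\langle D_kD_k^\dagger\rangle=\sum_{p,q}\frac1{p!q!}\sum_{\mathbf k,\mathbf l}\langle\mathcal T\mathcal T^\dagger\rangle\prod_i(1-f_{k_i})\prod_jf_{l_j}.\tag{A1}$$

For infinite leads, Wick's theorem gives the same identities for polynomials in smeared lead operators. These polynomials are dense for both forms, and smeared commutators are continuous operations. The coefficients are thus still given by Eq. (7), and (A1) is Parseval's identity.

All terms in (A1) are nonnegative, and the two sums add up to $\mathsf A_{kk}$. Substitution in Eq. (5), with complete sets of central states inserted, proves Eq. (8) and its absolute convergence.

### 2. Uniformity in time

We use a standard weak-coupling estimate (compare Ref. [18]). In the model of Section V A, suppose $\Gamma\ge\gamma>0$. Write the interaction part of $[d_n,H_{\rm cen}]$ as $\sum C_{nabc}d_a^\dagger d_bd_c$, and set $C=\sum_{nabc}|C_{nabc}|$.

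Let $y_r$ be the supremum, over $n$ and $t$, of the norm of the $r$th-order term of $d_n(t)$. The noninteracting propagator is bounded by $e^{-\gamma(t-t')/2}$, so Eq. (2) gives

$$y_0=1,\qquad y_r\le\frac{2C}{\gamma}\sum_{r_1+r_2+r_3=r-1}y_{r_1}y_{r_2}y_{r_3}.$$

The solution of $y=1+zy^3$ has Taylor coefficients $\binom{3r}{r}/(2r+1)\le(27/4)^r$. Hence $y_r\le\vartheta^r$, with $\vartheta=27C/2\gamma$.

Orders up to $r$ have degree at most $2r+1$ in the lead operators. For $\vartheta<1$, the terms of Eq. (8) with $p+q>2r+1$ therefore contribute at most $2M\|\Gamma\|\vartheta^{2r+2}/(1-\vartheta)^2$ to $|Q_\alpha|/\tau$. This holds for every $\tau$, temperature, bias and drive.

## Appendix B: Proof of statement (a)

Let $\mathcal H$ be the Hilbert space built from odd operators with scalar product $\langle\{X^\dagger,Y\}\rangle$. For a one-particle state $g$ of the leads and contact orbitals, let $I(t)g\in\mathcal H$ be the Heisenberg operator creating $g$ at time $t$. The map $I(t)$ is an isometry.

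Let $j(t)$ send orbital $n$ to $[H_{\rm cen},d_n^\dagger](t)$ and lead states to zero. Our regularity condition is that $j(t)$ be bounded and piecewise continuous on $[0,\tau]$. With $\mathcal U_0$ the one-particle propagator of $H_c+H_T$, the Heisenberg equation is

$$\frac d{dt}(I\mathcal U_0)=i\,j\,\mathcal U_0.$$

Odd central operators anticommute with lead operators at equal times. Thus $\tilde h=I^\dagger j$ acts only on the contact orbitals, and it is Hermitian by the Jacobi identity. Put $j_\perp=j-I\tilde h$, so that $I^\dagger j_\perp=0$. Define a unitary on $\mathcal H$ by

$$\dot{\mathcal V}=i(I\tilde hI^\dagger+j_\perp I^\dagger+Ij_\perp^\dagger)\mathcal V,\qquad\mathcal V(0)=1.$$

Since $I\mathcal U_0$ solves the same differential equation, $I\mathcal U_0=\mathcal VI(0)$.

Identify one-particle states with their images under $I(0)$. Regard the orthogonal complement as a space of auxiliary orbitals, on which $\mathcal U_0$ acts trivially. Then $\mathcal V^\dagger I=\mathcal U_0^\dagger$, and $b=\mathcal V^\dagger j_\perp$ maps contact orbitals to auxiliary ones. It follows that

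$$i\,\frac{d\mathcal V^\dagger}{dt}=\mathcal U_0^\dagger(\tilde h+b+b^\dagger)\,\mathcal U_0\mathcal V^\dagger.$$

So $\mathcal U_0\mathcal V^\dagger$ is the propagator of a noninteracting junction with the original leads and couplings, and central Hamiltonian $\tilde h+b+b^\dagger$. In this junction the Heisenberg operator for $g$ creates the state $\mathcal V\mathcal U_0^\dagger g=I(t)g$. All averaged anticommutators, and in particular $G^r$, equal the original ones.

Here $\eta=\Theta d^{\rm cen}$ is linear in the initial central annihilation operators, so $\mathsf B=\Theta\Theta^\dagger$. A Gaussian central state with one-particle density $Z_0$ gives $\mathsf X=\Theta Z_0\Theta^\dagger$. With the polar decomposition $\Theta=\mathsf B^{1/2}O$, the choice $Z_0=O^\dagger\mathsf ZO$ realizes any prescribed $\mathsf Z$.

Finally, replace $b$ by $\Pi b$, with $\Pi$ a finite-rank projector, and restrict $Z_0$ accordingly. By dominated convergence $\int_0^\tau\|(1-\Pi)b\|\,dt$ can be made arbitrarily small. The propagator, and with it $G^r$, then converges uniformly on $[0,\tau]$. The $D_k$ converge in the sense $\sum_k\|\delta D_k\|^2\to0$. By Eq. (5), $Q_L$ and $Q_R$ converge, uniformly in $Z_0$.

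## Appendix C: Proof of statement (b)

Consider in the WBL a noninteracting region with $m$ *working orbitals* and initial density $Z_0$, operated on $[0,\tau]$. Let it transfer the charge $Q_L^0$ and gain $\Delta N^0$ electrons. Let $\mu_+$ be its mean gain when started empty, and $\mu_-$ its mean loss when started full. Put $\mu=\min\mu_\pm$ and $\kappa=\tau\,{\rm Tr}\,\Gamma$. We construct a periodically operated region with

$$|\bar J-Q_L^0/\tau|\le{\rm Tr}\,\Gamma^L\,(|\Delta N^0|+4\sqrt\kappa)/\mu.\tag{C1}$$

### 1. Construction

Add $3m$ idle buffer orbitals. At each time $j\tau$, a pulse records all central occupations in fresh neutral two-level systems. It then redistributes the $n$ electrons found, in one of three modes:

- *Normal*, if $m\le n\le3m$: the working orbitals are loaded with a random Slater determinant. Each eigenvector of $Z_0$ is filled independently, with its eigenvalue as probability.
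- *Empty*, if $n<m$: the working orbitals are emptied.
- *Full*, if $n>3m$: the working orbitals are filled.

In each case the remaining electrons fit in the buffer. The operation conserves $N$, so it is implemented by a number-conserving unitary acting on the orbitals and the neutral systems. Between pulses the given quadratic Hamiltonian acts.

Within a window, $G^r$ is that of the quadratic model, whatever the mode. Averaged over the neutral systems, a pulse maps every odd central operator to zero. Later incoming fields anticommute with earlier central operators. Hence $G^r$ vanishes between windows, and it does not depend on $Z_0$.

### 2. Fluctuations in one window

Let $\mathcal U$ be the propagator over one window, restricted to the working orbitals, and let $R=1-\mathcal U^\dagger\mathcal U$. Equation (2) gives $0\le R\le1$ and ${\rm Tr}\,R\le\kappa$.

A determinant with projector $Z'$ evolves into a Gaussian state. Its density $\rho$ exceeds $\mathcal UZ'\mathcal U^\dagger$ by a matrix between $0$ and $1-\mathcal U\mathcal U^\dagger$. Its number variance is therefore

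$${\rm Tr}\,\rho(1-\rho)\le{\rm Tr}\,R+{\rm Tr}\,Z'R(1-Z')R\le2\kappa.$$

For the empty and full modes the last trace vanishes, and the bound is $\kappa$.

The mean gain depends on $Z'$ through $-{\rm Tr}\,RZ'$, whose variance under random loading is at most $\kappa$. The gain $\delta n$ in an isolated window thus satisfies

$$\langle|\delta n|\rangle_{\rm normal}\le|\Delta N^0|+\sqrt{3\kappa},\qquad\big\langle\big||\delta n|-\mu_\pm\big|\big\rangle_{\rm empty/full}\le\sqrt\kappa.\tag{C2}$$

### 3. Many windows

Different windows are correlated through the leads, but we need only an inequality. The choice of mode $\sigma$ is described by an even operator $0\le E_\sigma\le1$ in the earlier incoming fields. A nonnegative function of the next $\delta n$ is described by an even operator $O_\sigma\ge0$ in the later ones. These operators commute, so $\langle E_\sigma O_\sigma\rangle\le\langle O_\sigma\rangle$. Hence (C2) also bounds the averages restricted to the event that mode $\sigma$ is chosen.

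In an empty window $0\le\delta n\le m$, and in a full one $-m\le\delta n\le0$. Either lowers $|n-2m|$ by exactly $|\delta n|$. A normal window raises it by at most $|\delta n|$. If $p_j$ is the probability that window $j$ is not normal, the mean change of $|n-2m|$ is thus at most

$$|\Delta N^0|+(\sqrt3+2)\sqrt\kappa-\mu p_j.$$

Since $|n-2m|$ is bounded, the long-time average of $p_j$ is at most $(|\Delta N^0|+4\sqrt\kappa)/\mu$.

In Eq. (17) the first term depends only on $G^r$ and is the same in every window. The second is the average of an operator between $0$ and $\tau\,{\rm Tr}\,\Gamma^L$. It differs from its normal value by at most $p_j\tau\,{\rm Tr}\,\Gamma^L$. This proves (C1).

Now apply (C1) to the region of Appendix B. Equation (10) gives ${\rm Tr}\,\mathsf X=\mu_+-\Delta N$ and ${\rm Tr}(\mathsf B-\mathsf X)=\mu_-+\Delta N$. Each of these traces bounds the range of $\sum_{k\in L}\mathsf X_{kk}$, which is $\ell$. Hence $\mu\ge\ell-|\Delta N|$, up to the truncation error, and Eq. (16) follows.

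## Appendix D: Proof of statement (c)

Divide the window into intervals of length $\theta$. At the start of each interval, swap the contact orbitals with an unused set of $M$ working orbitals loaded with density $Z$. Between swaps let $h=E/\theta$, where $E$ is Hermitian and commutes with $Z$. Then $\rho(t)=Z+O(\theta)$, and $G^r$ vanishes between different intervals.

In the first term of Eq. (17), substitute $y=\epsilon\theta$. Per unit time, the weight multiplying $f_\alpha(y/\theta)\,dy/2\pi$ is nonnegative and has the fixed total mass ${\rm Tr}\,\Gamma^\alpha$. As $\theta\to0$ it tends pointwise to ${\rm Tr}\,\Gamma^\alpha{\rm sinc}^2[(y-E)/2]$, where ${\rm sinc}\,x=\sin x/x$. The limit has the same mass, so the convergence holds in $L^1$. Since $f_\alpha(y/\theta)$ tends to a step function,

$$\frac{Q_\alpha}{\tau}\to{\rm Tr}\,\Gamma^\alpha[\Phi(E)-Z],\qquad\Phi(E)=\int_{-\infty}^0\frac{dy}{2\pi}\,{\rm sinc}^2\frac{y-E}2.\tag{D1}$$

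The convergence is uniform in $\tau$, because all intervals contribute equally. The function $\Phi$ decreases continuously from 1 to 0, with $\Phi(0)=\frac12$.

Let $W$ be Hermitian, with $\|W\|<1$ and ${\rm Tr}\,\Gamma W=0$. We make two choices:

1. $E=0$ and $Z=\frac12(1\mp W)$, which give $Q_L/\tau\to\pm\frac12{\rm Tr}\,\Gamma^LW$.
2. $\Phi(E)=\frac12(1+W)$ and $Z=\frac12(1-W)$, which give $Q_L/\tau\to{\rm Tr}\,\Gamma^LW$.

In both cases (D1) gives $\Delta N^0/\tau\to0$ and $\mu_\pm/\tau\to\frac12{\rm Tr}\,\Gamma$. By (C1), for small $\theta$ and large $\tau$ the repeated devices carry dc currents arbitrarily close to these values.

If $\Gamma^L$ is not a multiple of $\Gamma$, some admissible $W$ has ${\rm Tr}\,\Gamma^LW\ne0$. The two devices of the first choice differ only in their loading, so they have identical $G^r$. Their currents have opposite signs.

For the second choice, duality between the trace norm and the operator norm gives

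$$\sup_W{\rm Tr}\,\Gamma^LW=\min_x{\rm Tr}\,|\Gamma^L-x\Gamma|.$$

Hence Eq. (15) is sharp.

## References

1. A.-P. Jauho, N. S. Wingreen and Y. Meir, Phys. Rev. B **50**, 5528 (1994); cond-mat/9404027.
2. Y. Meir and N. S. Wingreen, Phys. Rev. Lett. **68**, 2512 (1992).
3. H. D. Cornean, V. Moldoveanu and C.-A. Pillet, arXiv:1707.03524.
4. M. Moskalets and M. Büttiker, Phys. Rev. B **66**, 205320 (2002).
5. A. Oguri, J. Phys. Soc. Jpn. **70**, 2666 (2001); J. Heyder *et al.*, arXiv:1704.05751.
6. L. G. G. V. Dias da Silva *et al.*, arXiv:1702.08348.
7. Y. Imry, O. Entin-Wohlman and A. Aharony, cond-mat/0409075.
8. E. L. Minarelli, J. B. Rigo and A. K. Mitchell, arXiv:2209.01208.
9. T.-K. Ng, Phys. Rev. Lett. **76**, 487 (1996).
10. H. Ness, L. K. Dash and R. W. Godby, arXiv:1007.1104.
11. V. Glaser, H. Lehmann and W. Zimmermann, Nuovo Cimento **6**, 1122 (1957).
12. P. Danielewicz, Ann. Phys. (N.Y.) **197**, 154 (1990).
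13. M. J. Hyrkäs, D. Karlsson and R. van Leeuwen, arXiv:2203.11083.
14. M. Büttiker, Phys. Rev. B **33**, 3020 (1986).
15. K. Balzer and M. Eckstein, Phys. Rev. B **89**, 035148 (2014); E. Bogacz, G. Kells and A. K. Mitchell, arXiv:2606.19206.
16. C. W. Helstrom, *Quantum Detection and Estimation Theory* (Academic Press, 1976).
17. V. M. Turkowski and J. K. Freericks, Phys. Rev. B **73**, 075108 (2006).
18. H. D. Cornean, V. Moldoveanu and C.-A. Pillet, arXiv:1305.4410.
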